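# A short proof of Manturov's invariance theorem for the Khovanov homology of virtual links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manturov proved that equivalent virtual link diagrams with orientable atoms have the same Khovanov homology over any field. The difficulty is that Reidemeister moves may pass through diagrams with non-orientable atoms, where the ordinary complex is not defined. We show that a *shortest* sequence of moves to a diagram with the *fewest* crossings never does so. The theorem follows, over any commutative ring and up to chain homotopy equivalence.

## 1. Introduction

**Theorem 1.** *Let $L$ and $L'$ be equivalent oriented virtual link diagrams whose atoms are orientable. Over any commutative ring $R$, their Khovanov complexes are homotopy equivalent by maps preserving both gradings. In particular, $Kh_R(L)\cong Kh_R(L')$.*

The diagrams may have any number of components and need not be connected. For a field $R$, the last assertion is the main theorem of Manturov's paper [M1, Theorem 4].

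### Previous proofs

1. **Double covers.** Manturov [M1] builds a link diagram from the orientation double cover of the atom and checks that each Reidemeister move lifts. He then applies the Künneth formula and takes the square root of a Poincaré polynomial. This step uses field coefficients.

2. **Twisted complexes.** Manturov [M2] later defined a theory with arbitrary coefficients for all virtual links, using twisted bases and additional sign rules. See also [DKK], Tubbenhauer's version [T], and Nikonov's recent comparison of the two theories [N].

3. **Three-manifold topology.** Viro [V] and Ilyutko–Manturov [IM] show that $L$ and $L'$ can be joined through diagrams with orientable atoms. They use Kuperberg's theorem on the uniqueness of minimal genus representatives [Ku].

4. **Iterated parity projection.** Krylov and Manturov [KM] give a combinatorial argument for the same statement; compare [BGHNW, §8]. This is the simplest earlier route I know. They first modify the sequence of moves to make its diagrams connected. They define a cohomology class on each diagram and choose a parity that agrees with it. They then make odd crossings virtual, repeating until all atoms are orientable, and finally treat the two added ends of the sequence.

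### What is new

Theorem 1 is known; the contribution is its proof. The key is Lemma 2, which says that a suitable shortest sequence needs no repair at all. It rests on one local observation: each strand in a Reidemeister move carries a sign, and a move whose strands have different signs can be eliminated.

Compared with route 4, there is no iteration, no cohomology class, no verification of parity axioms and no reduction to connected diagrams. Links are handled by the same argument as knots. The strand signs also supply the orientations needed to apply classical invariance inside a virtual diagram (Lemma 3).

Two ideas are borrowed. The operation called *erasure* below is Manturov's parity projection. Our good and bad crossings are a reformulation of Rushworth's 2-colour parity [R]. Rushworth also used the fact that projection cannot shrink a minimal diagram, to show that minimal diagrams of checkerboard colourable links are checkerboard colourable. Minimising the number of moves as well is what gives control of the whole sequence.

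The only outside results used are classical: Khovanov's TQFT [Kh], and Bar-Natan's invariance theorem for classical tangles in a disc [BN], stated in §4.

## 2. Definitions

"Crossing" means classical crossing unless we say otherwise. An *edge* of a diagram is an arc between consecutive crossings, with virtual crossings ignored. A component without crossings counts as one closed edge.

Equivalence is generated by two kinds of moves.

- A *detour* reroutes an arc that carries only virtual crossings. We count planar isotopies as detours.
- A *Reidemeister move* replaces a classical tangle $T$ in a disc $B$ by a classical tangle $T'$. The tangles have one, two or three strands, and corresponding strands have the same endpoints.

### Flows

A *flow* is a choice of direction on each edge such that, at every crossing, opposite half-edges both point in or both point out. Thus a flow reverses each time a strand passes through a crossing. It is unrelated to the orientation of the link.

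A crossing is *good* if two half-edges point in and two point out. It is *bad* if all four point in or all four point out. A flow is *good* if all crossings are good; this is the usual source–sink structure. Either smoothing of a good crossing joins incoming to outgoing half-edges, so a good flow orients the circles of every Kauffman state.

The *atom* of a diagram is the closed surface obtained from its graph of edges and crossings by attaching black discs along the circles of the all-$0$ state and white discs along those of the all-$1$ state. Here $0$ and $1$ denote the two Kauffman smoothings. Each edge borders one disc of each colour, and the colours alternate around each crossing.

If the atom is oriented, directing the edges as the boundary of the black discs gives a good flow. Conversely, given a good flow, orient the black discs along it and the white discs against it; this orients the atom. So **the atom is orientable exactly when the diagram has a good flow.**

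### The complex

Let $V=R[X]/(X^2)$, with $1$ in degree $1$ and $X$ in degree $-1$. It is a commutative Frobenius algebra, with multiplication $m$ and
$$\Delta(1)=1\otimes X+X\otimes 1,\qquad \Delta(X)=X\otimes X,\qquad \varepsilon(1)=0,\qquad \varepsilon(X)=1 .$$
Let $Z$ be the associated TQFT. It assigns a tensor factor $V$ to each oriented circle, and a map of degree $\chi(W)$ to each abstract oriented cobordism $W$. It respects composition and disjoint union.

Let $D$ be a diagram with a good flow and $n$ numbered crossings, $n_+$ positive and $n_-$ negative. Each state $s\in\{0,1\}^n$ gives an oriented closed 1-manifold $D_s$. Changing $s_i$ from $0$ to $1$ gives an oriented saddle cobordism.

The Khovanov complex $C(D)$ is the direct sum of the modules $Z(D_s)$, placed in height $|s|-n_-$ with degrees shifted by $|s|+n_+-2n_-$. Its differential is the sum of the saddle maps, with signs $(-1)^{s_1+\dots+s_{i-1}}$. Saddles at different crossings commute, so $d^2=0$. As usual, renumbering the crossings gives an isomorphic complex.

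An oriented saddle merges two circles or splits one, and its map is $m$ or $\Delta$ accordingly. Hence $C(D)$ is the complex used in [M1], and **it does not depend on the choice of good flow.** Detours change neither the edges nor the crossings, so they preserve flows and the complex.

## 3. Shortest sequences

Consider a Reidemeister move $D\to D'$, replacing $T$ by $T'$ in a disc $B$. Colour the arcs of $\partial B$ between the endpoints alternately black and white. This extends uniquely to checkerboard colourings of $B\setminus T$ and $B\setminus T'$. Direct the edges of both tangles as the boundary of the black regions. These *standard flows* on $T$ and $T'$ are good, and they agree at $\partial B$.

Now let $f$ be any flow on $D$. Along a strand of $T$, a flow is determined by its direction at one endpoint. So on each strand $f$ is either the standard flow or its reverse. Give the strand the *sign* $+$ or $-$ accordingly.

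Keep $f$ outside $B$, and direct the strands of $T'$ using the same signs. This *carries* $f$ to a flow on $D'$. Reversing the flow on one branch of a good crossing makes it bad, while reversing both branches keeps it good. Therefore:

> $(*)$ A crossing in $B$, before or after the move, is good exactly when its two branches have the same sign.

Call the move *coherent* if all its strands have the same sign. By $(*)$, a coherent move carries a good flow to a good flow.

**Lemma 2.** *Let $L$ have a good flow, and let $M$ have the fewest crossings among all diagrams equivalent to $L$. Take a sequence of moves from $L$ to $M$ with the fewest Reidemeister moves, and carry the flow along it. Then every Reidemeister move in the sequence is coherent. In particular, all the flows are good.*

*Proof.* In every diagram of the sequence, *erase* the bad crossings, that is, make them virtual. A detour remains a detour. For a Reidemeister move, erasure has the same effect on the two diagrams outside $B$. Inside $B$ there are two cases.

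- If the move is coherent, nothing in $B$ is erased, by $(*)$. The move survives unchanged.
- If it is not coherent, it has two or three strands, and some strand $\ell$ has a sign shared by no other strand. By $(*)$, the erased crossings of $T$ and of $T'$ are exactly those on $\ell$. Without $\ell$, the two tangles are isotopic: both are a single arc, or both are the same single crossing. So the move becomes a detour of $\ell$.

Thus erasure gives another sequence of moves. It starts at $L$, which has no bad crossings. Its last diagram is therefore equivalent to $L$, and is obtained from $M$ by erasing crossings. By the minimality of $M$, that diagram is $M$ itself.

We now have a sequence from $L$ to $M$ in which each incoherent move has been replaced by a detour. The original sequence had the fewest Reidemeister moves, so it had no incoherent move. ∎

## 4. Coherent moves preserve the complex

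We first state the classical result. Fix a disc $B$ with $2k$ marked boundary points. Bar-Natan's graded additive category $\mathrm{Cob}(B)$ is generated by the crossingless tangles in $B$ with these endpoints, closed circles allowed. Its morphisms are integer combinations of cobordisms $W$ embedded in $B\times[0,1]$ with vertical sides, up to isotopy. The degree of $W$ is $\chi(W)-k$. There are three relations.

- **(S)** A cobordism with a sphere component is $0$.
- **(T)** A torus component may be replaced by the factor $2$.
- **(4Tu)** Suppose a small ball meets $W$ in four discs, and $W_{ij}$ is obtained by replacing discs $i$ and $j$ with a tube in that ball. Then $W_{12}+W_{34}=W_{13}+W_{24}$.

The smoothings and saddles of an oriented classical tangle diagram $T$, with the signs and shifts of §2, form a complex $[T]$ in $\mathrm{Cob}(B)$.

**Bar-Natan's theorem** ([BN, Theorem 1], with the grading of [BN, §6]). *If classical tangle diagrams $T$ and $T'$ differ by a Reidemeister move, then $[T]$ and $[T']$ are homotopy equivalent by maps of degree zero.*

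**Lemma 3.** *If $D$ has a good flow and $D\to D'$ is a coherent Reidemeister move, then $C(D)\simeq C(D')$, preserving both gradings.*

*Proof.* After swapping black and white if necessary, the flow is standard on $T$ and on $T'$. Let $E$ be the common part of the two diagrams outside $B$.

The colouring of $\partial B$ extends uniquely to a checkerboard colouring of the complement of any crossingless tangle $a\subset B$. It extends in the same way for any cobordism $W\subset B\times[0,1]$, since $B\times[0,1]$ is a ball. Orient $a$ and $W$ as the boundary of the black part. These orientations are compatible with composition, and they match the flow on $E$ at the endpoints.

So for each state $t$ of $E$, the union $a\cup E_t$ is an oriented closed 1-manifold, and $W\cup(E_t\times[0,1])$ is an abstract oriented cobordism. Define
$$\Phi(a)=\bigoplus_t Z(a\cup E_t),\qquad \Phi(W)=\bigoplus_t Z\bigl(W\cup(E_t\times[0,1])\bigr).$$
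Make $\Phi(a)$ a complex using the saddles, signs and shifts of the crossings of $E$. These saddles lie outside $B$, so they commute with $W$. Hence $\Phi(W)$ is a chain map, of degree $\chi(W)-k$, and $\Phi$ respects composition.

Relations (S) and (T) hold under $\Phi$ because $\varepsilon(1)=0$ and $\varepsilon m\Delta(1)=2$. In (4Tu), the four oriented surfaces agree outside the small ball. The part of $W_{ij}$ inside it is a cobordism from the empty set to four circles, with value
$$X_i+X_j\in V^{\otimes4}=R[X_1,\dots,X_4]/(X_1^2,\dots,X_4^2).$$
Both sides of (4Tu) therefore give $X_1+X_2+X_3+X_4$.

Thus $\Phi$ extends to an additive, degree-preserving functor from $\mathrm{Cob}(B)$ to complexes of graded $R$-modules. Apply it to the homotopy equivalence $[T]\simeq[T']$ and take total complexes. By construction, the total complexes of $\Phi[T]$ and $\Phi[T']$ are isomorphic to $C(D)$ and $C(D')$. ∎

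**Proof of Theorem 1.** Choose a diagram $M$ with the fewest crossings in the common equivalence class of $L$ and $L'$. Both $L$ and $L'$ have good flows. By Lemma 2, each is joined to $M$ by detours and coherent moves, through diagrams with good flows. The two flows obtained on $M$ may differ, but $C(M)$ does not depend on the flow. Lemma 3 gives
$$C(L)\simeq C(M)\simeq C(L').\qquad ∎$$

## 5. Complements

Nothing in this section is needed for Theorem 1.

### Why the minimal diagram is used

A knot diagram has just two flows, each the reverse of the other. If its atom is orientable, both are good. So for knots the proof of Lemma 2 works with $L'$ in place of $M$: *every shortest sequence between two knot diagrams with orientable atoms stays among such diagrams.*

For links, the flow carried from $L$ to $L'$ need not be good, even if all the intermediate diagrams are connected. Start with one circle lying over another, with two crossings, and choose a bigon. Use detours to put the other two edges side by side with parallel flows, and perform a second Reidemeister move on them. This move is incoherent. Now remove the chosen bigon. The result has an orientable atom, but both its crossings are bad for the carried flow. Aiming at $M$ avoids this problem.

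### Virtualisation

A virtualisation flanks a crossing by two virtual crossings while keeping its sign and its $0$- and $1$-smoothings. It preserves flows, good crossings and the complex. Erasure turns it into a virtualisation or into detours.

We may therefore treat virtualisations like detours throughout, and Theorem 1 holds for the coarser equivalence that allows them. Classical diagrams have good flows, given by their checkerboard colourings. This proves [M1, Theorem 7] over every commutative ring: classical links related by generalised Reidemeister moves and virtualisations have the same Khovanov homology.

### All virtual links, modulo 2

Manturov also shows [M1, Theorem 1] that over $\mathbb F_2$ one obtains an invariant of all virtual links by assigning the zero map to each saddle from one circle to one circle. This follows from the proof of Lemma 3.

On a connected oriented cobordism of genus $g$, the functor $Z$ multiplies the inputs, multiplies the result by $(2X)^g$, and comultiplies. Over $\mathbb F_2$ it therefore vanishes when $g>0$. Extend $Z$ to unoriented cobordisms by keeping its value on *planar* ones, whose components are spheres with holes, and assigning zero to all others.

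This extension respects composition. If one of two composable cobordisms is non-planar, so is their composite, and both sides are zero. Suppose both are planar. Orient them, and reglue the same pairs of circles so that the orientations match. The value of $Z$ on the reglued surface is the composite of the two linear maps. If the graph recording how the components are glued is a forest, the true and reglued composites are planar and have the same value. Otherwise both are non-planar and have value zero.

A saddle from one circle to one circle is non-orientable, so the extended $Z$ produces Manturov's cube, and its faces commute. The proof of Lemma 3, with orientations omitted, now applies to every Reidemeister move. The graded Euler characteristic is, by construction,
$$(-1)^{n_-}q^{\,n_+-2n_-}\sum_s(-q)^{|s|}(q+q^{-1})^{\#\text{circles of }D_s},$$
which is the unnormalised Jones polynomial.
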